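# Elastic speed-up of Rayleigh–Taylor instability in a binary fluid: exact growth rates and nonlinear onset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rayleigh–Taylor (RT) instability of two Oldroyd-B fluids is studied in the phase-field description, with no closure assumption. At finite interface thickness and any mobility, every growth rate is proved to increase with elasticity while staying below that of the solvent. For smooth solutions of the nonlinear equations, this speed-up shortens the time at which a small disturbance reaches finite size. For a sharp interface, the exact growth rate lies between $\sqrt{2/3}$ and $1$ times the potential flow value, both constants being optimal, and it has a single maximum in the wavenumber.

## 1. Introduction

How soon two fluids mix is often decided before any turbulence appears. Small disturbances must first be amplified, and the duration of this stage is set by an instability. An additive that changes the instability therefore gives a way to hasten or delay mixing. The basic example is a heavy fluid supported by a light one (Rayleigh 1883; Taylor 1950), a configuration met in problems ranging from drop breakup to inertial confinement fusion.

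Boffetta, Mazzino, Musacchio & Vozella (2010, hereafter BMMV) studied polymer additives in a phase-field model of this system. They found that the growth rate increases with the Deborah number, from the value for a Newtonian fluid of enhanced viscosity to the value for the solvent. Their derivation is linear, passes to a sharp interface without diffusion, and uses a potential flow closure, whose error was about 10% in their simulations.

Faster growth in elastic liquids was also found from sharp-interface dispersion relations by Aitken & Wilson (1993), Joseph, Beavers & Funada (2002) and Gou *et al.* (2021). Joshi (2013) discussed the absence of oscillatory modes. Menikoff *et al.* (1977) bounded the Newtonian growth rate from both sides. Irrotational and nearly irrotational models have been compared with exact rates for elastic and viscous media (Piriz *et al.* 2005; Piriz, Piriz & Tahir 2025). Nonlinear instability is known for sharp interfaces between Newtonian fluids (Wang & Tice 2012) and between viscoelastic media without relaxation (Jiang, Jiang & Zhan 2018). For diffuse interfaces, Jiang, Lv & Wu (2026) point out that Cahn–Hilliard diffusion obstructs the usual construction of growing modes, even without polymers.

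Here we prove the speed-up for the phase-field equations themselves, in a closed container, at finite thickness and for every mobility and every unstable mode. We then carry it over to the nonlinear problem, for disturbances that need only be small in energy. We also find the exact worst-case error of the closure and prove that the most unstable wavenumber is unique. We know of no earlier proof of this last fact, even for Newtonian fluids of arbitrary density and viscosity.

Section 2 introduces the model and its equilibria. The growth rates are characterized in Sec. 3, and the sharp interface is treated in Sec. 4. Section 5 contains the nonlinear results.

## 2. Governing equations

Consider two incompressible fluids of densities $\rho_1<\rho_2$, in two or three dimensions. The phase field $\phi$ is close to $1$ in the light fluid and to $-1$ in the heavy one. Set $\rho_0=(\rho_1+\rho_2)/2$ and $b=(\rho_2-\rho_1)g/2$. The Boussinesq equations are

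$$\rho_0(\partial_t v+v\cdot\nabla v)=-\nabla p+\nabla\cdot(2\mu e+G\sigma)-\phi\nabla m,\qquad \nabla\cdot v=0,\tag{2.1}$$

$$\partial_t\phi+v\cdot\nabla\phi=\gamma\nabla^2m,\qquad m=\lambda\left[-\nabla^2\phi+V'(\phi)\right]-b\,\Phi(y),\tag{2.2}$$

$$\partial_t\sigma+v\cdot\nabla\sigma=(\nabla v)^T\sigma+\sigma\nabla v-r(\sigma-I).\tag{2.3}$$

Here $e=e(v)$ is the rate of strain, $\sigma$ the positive definite conformation tensor, $\gamma>0$ the mobility, and $V=(\phi^2-1)^2/4\epsilon^2$. For uniform gravity $\Phi=y$. These are then the equations of BMMV, with buoyancy absorbed into the chemical potential $m$.

The viscosity $\mu(\phi)>0$ is any smooth function with $\mu$, $1/\mu$ and $\mu'$ bounded. The relaxation rate is $r=2/\tau$. As in BMMV, $\tau(\phi)$ is proportional to $\mu(\phi)$, so the modulus $G=2\eta\mu/\tau$ is constant, $\eta>0$ being the concentration parameter. Raising the Deborah number $De$ means multiplying $\tau$ by a constant at fixed $\mu$ and $\eta$.

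We consider two settings.

(i) The fluid fills a smooth bounded container or a horizontally periodic layer $|y|<H$, with $\Phi=y$. On the walls $v=0$ and $\partial_n\phi=\partial_nm=0$. The last condition makes the total diffusive flux vanish, including its gravitational part (cf. Vorobev 2010).

(ii) The layer has free-slip walls at which gravity tapers off, $\Phi=(2H/\pi)\sin(\pi y/2H)$. By this we mean mirror-symmetric flows of zero mean velocity in a periodic box of height $4H$.

All arguments for (2.1)–(2.3) apply to both settings, except the lifespan estimate that ends Sec. 5, which uses (ii).

Define

$$\mathcal F=\int\left[\lambda\left(\tfrac12|\nabla\phi|^2+V\right)-b\Phi\phi\right],\qquad 
\mathcal E=\mathcal F+\frac12\int\left[\rho_0|v|^2+G\,\mathrm{tr}(\sigma-I-\ln\sigma)\right].$$

By (2.3), the material derivative of the trace is $2\sigma:e-r\,\mathrm{tr}(\sigma+\sigma^{-1}-2I)$, and the last trace is non-negative (see Hu & Lelièvre 2007). Multiplying (2.1) by $v$ and (2.2) by $m$ gives

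$$\frac{d\mathcal E}{dt}\le-D,\qquad D=\int\left(2\mu|e|^2+\gamma|\nabla m|^2\right).\tag{2.4}$$

Below, $\|\cdot\|$ is the $L^2$ norm and $c,C$ are positive constants. Korn's inequality gives $\|v\|_{H^1}^2\le CD$.

An equilibrium has $v=0$, $\sigma=I$ and $\phi=\phi_0$, with $m=m_0$ constant. The second variation of $\mathcal F$, on perturbations $\psi$ of zero mean, is

$$W(\psi)=\lambda\int\left[|\nabla\psi|^2+V''(\phi_0)|\psi|^2\right].$$

Let $n<\infty$ be the largest dimension of a subspace on which $W$ is negative definite. Write $\|f\|_{-1}^2=\int\bar f(-\nabla^2)^{-1}f$ for $f$ of zero mean, with Neumann conditions. Since $\|\psi\|^2\le\|\nabla\psi\|\,\|\psi\|_{-1}$,

$$W(\psi)\ge c\|\psi\|_{H^1}^2-C\|\psi\|_{-1}^2.\tag{2.5}$$

The hyperbolic tangent used by BMMV does not have constant $m$. Its counterpart in a closed layer is obtained by the method of Kohn & Sternberg (1989). Fix the surface tension $\mathcal S=2\sqrt2\lambda/3\epsilon$ and let $\epsilon\to0$. On profiles $\phi(y)$ of zero mean, $\mathcal F$ per unit area $\Gamma$-converges in $L^1$ to

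$$\mathcal S\times(\text{number of jumps})-b\int\Phi\phi\,dy,\qquad \phi=\pm1,$$

and sequences of bounded energy are precompact (Modica 1987). In a small closed $L^1$ ball around $-\mathrm{sgn}\,y$, every other competitor has at least two jumps, so $-\mathrm{sgn}\,y$ is the only minimizer of the limit. The minimizers $\phi_0$ of $\mathcal F$ in that ball therefore converge to it, together with their energies. For small $\epsilon$ they are interior points, hence equilibria, and

$$W(\psi)\ge0\quad\text{if $\psi$ depends on $y$ only.}\tag{2.6}$$

We call this state the RT equilibrium.

Its capillary energy tends to $\mathcal S$ and equals

$$\lambda\int\sqrt{2V}\,|\phi_0'|\,dy+\frac\lambda2\int\left(|\phi_0'|-\sqrt{2V}\right)^2dy .$$

The first term already collects $\mathcal S-o(1)$ between two points where $\phi_0\to\pm1$. Hence $\lambda\int\phi_0'^2dy\to\mathcal S$ and $\phi_0(\mp H)\to\pm1$.

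Differentiating $m=m_0$ gives $\lambda(-\partial_y^2+V'')\phi_0'=b\Phi'$, and $\phi_0'$ vanishes on the walls. Thus $W(\phi_0'\cos kx)$ is a positive multiple of

$$\lambda k^2\int\phi_0'^2\,dy+b\int\Phi'\phi_0'\,dy\ \longrightarrow\ \mathcal Sk^2-2b .$$

So $n\ge1$ for small $\epsilon$ whenever the layer admits a non-zero wavenumber below the classical cutoff $k_c=(2b/\mathcal S)^{1/2}$.

## 3. Linear stability analysis

Take any equilibrium, and put $\psi=\phi-\phi_0$, $s=\sigma-I$ and $L=\lambda[-\nabla^2+V''(\phi_0)]$. With $\mu$ and $r$ evaluated at $\phi_0$, the linearized equations are

$$\begin{aligned}
\rho_0\partial_tv&=-\nabla p+\nabla\cdot(2\mu e+Gs)+(L\psi)\nabla\phi_0,\\
\partial_t\psi&=-v\cdot\nabla\phi_0+\gamma\nabla^2L\psi,\\
\partial_ts&=2e-rs.
\end{aligned}\tag{3.1}$$

Consider a mode proportional to $e^{\alpha t}$ with $\mathrm{Re}\,\alpha>0$, and write $v=\alpha\xi$. The last two equations give

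$$s=\frac{2\alpha\,e(\xi)}{\alpha+r},\qquad L\psi=-\frac\alpha\gamma(-\nabla^2)^{-1}(\psi+\xi\cdot\nabla\phi_0)+\text{const}.\tag{3.2}$$

Because of diffusion, $\psi$ is not simply $-\xi\cdot\nabla\phi_0$, so we keep both $\xi$ and $\psi$ as unknowns. Introduce

$$J_\alpha(\xi,\psi)=W(\psi)+\int\left[\rho_0\alpha^2|\xi|^2+2E(\alpha)|e(\xi)|^2\right]+\frac\alpha\gamma\|\psi+\xi\cdot\nabla\phi_0\|_{-1}^2,\tag{3.3}$$

$$E(\alpha)=\mu\alpha+\frac{G\alpha}{\alpha+r}=\mu\left[\alpha+\frac{\eta}{\alpha^{-1}+\tau/2}\right].\tag{3.4}$$

Insert (3.2) in the momentum equation and test with $\bar\xi$. Test the second relation of (3.2) with $\bar\psi$. The sum is $J_\alpha=0$, whose imaginary part is

$$\mathrm{Im}\,\alpha\left\{\int\left[2\rho_0\,\mathrm{Re}\,\alpha\,|\xi|^2+2\left(\mu+\frac{Gr}{|\alpha+r|^2}\right)|e(\xi)|^2\right]+\frac1\gamma\|\psi+\xi\cdot\nabla\phi_0\|_{-1}^2\right\}=0 .$$

The expression in braces is positive, so $\alpha$ is real.

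For $\alpha>0$, the two equations just tested are the Euler–Lagrange equations of $J_\alpha$. The admissible pairs lie in $H^1$, with $\psi$ of zero mean and $\xi$ obeying the constraints on $v$. Growing modes are therefore exactly the elements of the kernel of $J_\alpha$. They are smooth by elliptic regularity.

We now treat $\alpha$ as a parameter, as Guo & Tice (2010) did for sharp interfaces. By (2.5) and Korn's inequality, $J_\alpha$ has discrete eigenvalues $\kappa_1(\alpha)\le\kappa_2(\alpha)\le\dots$ relative to the $L^2$ norm. The min–max principle gives four facts.

- Each $\kappa_j$ is continuous and strictly increasing, since $\partial_\alpha J_\alpha$ is positive definite.
- For $j>n$ we have $\kappa_j\ge0$, since $J_\alpha\ge W$. Strict monotonicity then gives $\kappa_j>0$.
- For $j\le n$ we have $\kappa_j<0$ at small $\alpha$, as is seen by taking $\xi=0$.
- All $\kappa_j$ are positive at large $\alpha$, by (2.5) and $\|\psi\|_{-1}\le\|\psi+\xi\cdot\nabla\phi_0\|_{-1}+C\|\xi\|$.

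There are thus exactly $n$ independent growing modes. Their rates $\alpha_1\ge\dots\ge\alpha_n>0$ are fixed by $\kappa_j(\alpha_j)=0$. The same construction gives the Newtonian rates $\alpha_j^0$ for viscosity $(1+\eta)\mu$ and $\alpha_j^\infty$ for viscosity $\mu$. Their forms $J^0_\alpha$ and $J^\infty_\alpha$ have $E=(1+\eta)\mu\alpha$ and $E=\mu\alpha$.

Elasticity enters only through $E$, which decreases with $\tau$ and lies between these two values. A smaller form has smaller eigenvalues $\kappa_j$, and hence larger zeros $\alpha_j$. Three further comparisons are

$$J^\infty_{(1+\eta)\alpha}\ge J_\alpha^0,\qquad J^\infty_{\alpha+2\eta/\tau_{\min}}\ge J_\alpha,\qquad J_\alpha\ge J^0_{\alpha'}\quad\text{with}\quad\frac1{\alpha'}=\frac1\alpha+\frac{\eta\,\tau_{\max}}{2(1+\eta)},$$

where $\tau_{\min}$ and $\tau_{\max}$ are the extremes of $\tau(\phi_0)$. The first two are immediate. The third follows from (3.4) by convexity of $x\mapsto1/x$.

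We have obtained the following result. *For any equilibrium, thickness and mobility, there are exactly $n$ growing modes, and none oscillates. Each rate $\alpha_j$ is non-decreasing in $De$, and*

$$\alpha_j^0\le\alpha_j\le\alpha_j^\infty\le(1+\eta)\alpha_j^0,\tag{3.5}$$

$$\frac1{\alpha_j^0}-\frac1{\alpha_j}\le\frac{\eta\,\tau_{\max}}{2(1+\eta)},\qquad \alpha_j^\infty-\alpha_j\le\frac{2\eta}{\tau_{\min}}.\tag{3.6}$$

The bounds (3.6) establish the limits $De\to0$ and $De\to\infty$ with explicit errors. Since $n$ does not involve the rheology, polymers cannot create a growing mode in a stable stratification.

It remains to see when the increase is strict. Suppose that $\alpha_j$ has the same value $\alpha$ for two fluids with forms $J$ and $\tilde J$, where $E>\tilde E$. In the span of the first $j$ eigenvectors of $J_\alpha$, choose a non-zero pair orthogonal to the first $j-1$ eigenvectors of $\tilde J_\alpha$. On this pair $0\le\tilde J_\alpha\le J_\alpha\le0$. It is therefore a growing mode with $\xi=0$.

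For such a mode $(L\psi)\nabla\phi_0$ is a gradient. In the RT equilibrium $\phi_0'$ vanishes on no interval, because $\Phi'>0$ inside the layer. Hence $L\psi$ depends only on $y$, and so does $\psi=\gamma\nabla^2L\psi/\alpha$. Then (2.6) gives $J_\alpha>0$, a contradiction.

*For the RT equilibrium, every $\alpha_j$ is therefore strictly increasing in $De$, and $\alpha_j^0<\alpha_j<\alpha_j^\infty$.*

## 4. Exact error of the potential flow closure

We turn to the problem to which the closure applies: two half-spaces separated by a sharp interface, without diffusion. The Boussinesq approximation is not needed here. Each fluid may have its own $\mu_i,\eta_i,\tau_i$, which define $E_i(\alpha)$ through (3.4), and $\mathcal S\ge0$.

A mode with wavenumber $k$ and interface displacement $h$ obeys the Newtonian equations with viscosities $E_i/\alpha$. Their energy identity is

$$\int\left[\rho\alpha^2|\xi|^2+2E|e(\xi)|^2\right]dy=(2b-\mathcal Sk^2)|h|^2.$$

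As in Sec. 3, a growing mode must have $\alpha$ real, and then $k<k_c$. The exact dispersion relation of Bellman & Pennington (1954) becomes

$$F(\alpha,k)\equiv\mathcal Sk^2+\frac{2\rho_0\alpha^2}{k}+K=2b,\qquad K=\frac{4XY}{X+Y},\tag{4.1}$$

$$X=E_1k+E_2q_2,\qquad Y=E_2k+E_1q_1,\qquad q_i=\left(k^2+\rho_i\alpha^2/E_i\right)^{1/2}.$$

Both $E_i$ and $E_iq_i$ increase from zero with $\alpha$. Thus $F_\alpha>0$, and there is one root $\alpha(k)>0$ for each $0<k<k_c$.

The potential flow rate $\alpha_P$ is the positive root of

$$P(\alpha)\equiv\alpha^2+\frac{(E_1+E_2)k^2}{\rho_0}=\omega^2,\qquad\omega^2=\frac{2bk-\mathcal Sk^3}{2\rho_0}.\tag{4.2}$$

To compare the two rates, write $X=(E_1+E_2)k+d_2$ and $Y=(E_1+E_2)k+d_1$, where

$$0<d_i=E_i(q_i-k)=\frac{\rho_i\alpha^2}{q_i+k}<\frac{\rho_i\alpha^2}{2k}.$$

Since $2\min(X,Y)\le K\le X+Y$, the exact root satisfies

$$P(\alpha)<\omega^2<P(\alpha)+\tfrac12\alpha^2<P\left(\sqrt{3/2}\,\alpha\right).$$

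Because $P$ is increasing, *for all values of the parameters*

$$\sqrt{2/3}\;\alpha_P<\alpha<\alpha_P.\tag{4.3}$$

The upper bound is the viscoelastic form of that of Menikoff *et al.* (1977). It is approached in the inviscid limit, where both rates tend to $\omega$.

The lower constant is also optimal. Let $\mu_i\to0$ and $\tau_i\to\infty$ with a common modulus $G<\rho_0\omega^2/2k^2$ fixed, which requires large $\eta_i$. Then $E_i\to G$, and both roots converge to those computed with $E_i=G$. Now let $G$ increase to $\rho_0\omega^2/2k^2$, so that $\alpha\to0$. We find

$$K=X+Y-\frac{(d_1-d_2)^2}{X+Y}=4Gk+\frac{\rho_0\alpha^2}{k}+O(\alpha^4),$$

and hence $\alpha_P^2=\frac32\alpha^2+O(\alpha^4)$. The worst overestimate made by the closure is thus $\sqrt{3/2}-1\approx22.5\%$.

For matched fluids, (4.2) is the cubic of BMMV. For $\mu_1\ne\mu_2$, their cubic replaces the average of $G/(\alpha+r_i)$ by $G/(\alpha+\bar r)$, with $\bar r=(r_1+r_2)/2$. By convexity its root exceeds $\alpha_P$, so it is always an upper bound, as their simulations suggested. As $De\to0$, however, it multiplies the viscosity by $1+4\eta\mu_1\mu_2/(\mu_1+\mu_2)^2$. By (3.4) and (4.1), the exact factor is $1+\eta$.

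We next examine the dependence on $k$. At fixed $\alpha$, both $X$ and $Y$ are convex in $k$. The slopes $\ell_X=kX_k/X$ and $\ell_Y=kY_k/Y$ lie in $(0,1)$. Differentiating, and dropping the non-negative terms in $X_{kk}$ and $Y_{kk}$, we get

$$kK_k=\frac{4XY(Y\ell_X+X\ell_Y)}{(X+Y)^2},\qquad k^2K_{kk}\ge-\frac{8X^2Y^2(\ell_X-\ell_Y)^2}{(X+Y)^3}.$$

Since $(X+Y)(Y\ell_X+X\ell_Y)\ge XY(\ell_X+\ell_Y)$,

$$(k^2K_k)_k\ge\frac{8X^2Y^2}{(X+Y)^3}\left[\ell_X+\ell_Y-(\ell_X-\ell_Y)^2\right]>0.\tag{4.4}$$

It follows that $k^2F_k=2\mathcal Sk^3-2\rho_0\alpha^2+k^2K_k$ has a positive $k$-derivative. At a critical point of $\alpha(k)$ we have $F_k=0$, so $F_{kk}>0$ and $\alpha''=-F_{kk}/F_\alpha<0$. Every critical point is thus a strict maximum. Moreover, $\alpha<\alpha_P\to0$ at both ends of the unstable band.

*The growth rate therefore has exactly one critical point $k_*$, which is its maximum.*

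Finally, suppose that $\eta_1=\eta_2$ and $\tau_1=\tau_2$. Then $E_i=\beta\mu_i\alpha$, with $\beta=1+\eta/(1+\alpha\tau/2)$. Setting $u=\alpha/\beta k^2$, we can write

$$F=\mathcal Sk^2+\beta^2k^3f(u),$$

where $f$ is increasing and depends only on the $\rho_i$ and $\mu_i$. Its slope $\ell=uf'/f$ is less than $2$, because the inertial term has slope $2$ and $K$ has slope below $3/2$. In these variables (4.4) reads

$$(3-2\ell)(4-2\ell)+4u\ell'>0 .$$

Hence $\ell'>0$ wherever $\ell\ge3/2$, and this set is a half-line. At the maximum, $F=2b$ and $F_k=0$ give $\ell\ge3/2$ and

$$\mathcal Sk_*^2=2b\,\frac{2\ell-3}{2\ell-1},\qquad\beta^2=\frac{2b-\mathcal Sk_*^2}{k_*^3f(u)}.$$

If $\mathcal S>0$, then $k_*$ increases and $\beta$ decreases with $u$. If $\mathcal S=0$, then $u$ is fixed and $k_*\propto\beta^{-2/3}$. In both cases $k_*$ is a strictly decreasing function of $\beta$. Raising $\tau$ lowers $F$, raises the maximal rate, and so lowers $\beta$.

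*For equal concentrations and relaxation times, $k_*$ thus increases strictly with $De$.* Elasticity selects shorter waves.

## 5. Nonlinear results

We return to (2.1)–(2.3), near any equilibrium with $n\ge1$, and write $\Lambda=\alpha_1$. Consider a smooth solution for which $\psi=\phi-\phi_0$ has zero mean. All estimates hold for as long as this solution exists.

We follow the $n$ unstable amplitudes and let the energy control everything else. This idea comes from Hamiltonian wave equations (see Nakanishi & Schlag 2011). The difficulty here is that the energy bounds $\sigma$ only in $L^1$, which does not control the stretching term $\sigma\nabla v$.

We therefore change the polymer variable, in the spirit of Fattal & Kupferman (2004). Let $z$ and $\zeta$ be the matrix functions of $\sigma$ defined on its eigenvalues $x>0$ by

$$z=\mathrm{sgn}(x-1)\sqrt{2(x-1-\ln x)},\qquad\zeta=2\,\frac{x-1}{x+1}.$$

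Inspection of the limits $x\to0,1,\infty$ shows that

$$|\zeta|\le C\min(1,|z|),\qquad|\zeta-z|+|\zeta-(\sigma-I)|\le C|z|^2.\tag{5.1}$$

Differentiating $\zeta=2I-4(\sigma+I)^{-1}$ along the flow, we obtain

$$\begin{aligned}(\partial_t+v\cdot\nabla)\zeta&=\left(I-\tfrac\zeta2\right)(\nabla v)^T\left(I+\tfrac\zeta2\right)+\left(I+\tfrac\zeta2\right)\nabla v\left(I-\tfrac\zeta2\right)-r\zeta\left(I-\tfrac\zeta2\right)\\&=2e-r\zeta+O\left(|\zeta||\nabla v|+|\zeta|^2\right).\end{aligned}\tag{5.2}$$

The remainder is now controlled by energy and dissipation, however strongly the polymers are stretched locally.

Set $U=(v,\psi,z)$ and, in fixed units,

$$\|U\|^2=\|v\|^2+\|\psi\|_{H^1}^2+\|z\|^2,\qquad Q(U)=\rho_0\|v\|^2+W(\psi)+\tfrac G2\|z\|^2 .$$

Let $\delta=\|U(0)\|$, and work at times when $\|U\|\le1$. The first variation of $\mathcal F$ vanishes and $H^1\subset L^4$, so $2(\mathcal E-\mathcal E_{\rm eq})=Q(U)+O(\|U\|^3)$. From (2.4) and (2.5),

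$$Q(U)+2\int_0^tD\,dt'\le C\left(\delta^2+\|U\|^3\right),\tag{5.3}$$

$$\|U\|^2\le C\left(\delta^2+\|U\|^3+\|\psi\|_{-1}^2\right).\tag{5.4}$$

Let $U_j=(v_j,\psi_j,s_j)$ be real independent growing modes, and let $m_j=L\psi_j$. Along the linear flow (3.1),

$$\frac{d}{dt}Q(v,\psi,s)=-\int\left(4\mu|e|^2+2\gamma|\nabla L\psi|^2+Gr|s|^2\right),$$

which vanishes only on steady states. Any combination of the $U_j$ decays as $t\to-\infty$, so $Q$ is negative definite on their span. The same is then true for the reversed modes $U_j^\dagger=(-v_j,\psi_j,s_j)$.

Since $Q$ has exactly $n$ negative directions, it is non-negative on the $Q$-orthogonal complement of the $U_j^\dagger$. Hence $Q(U)\ge-C\sum_jQ(U,U_j^\dagger)^2$, where $Q(\cdot,\cdot)$ is the associated bilinear form. Define the amplitudes

$$a_j=\int\left(-\rho_0\,v\cdot v_j+\psi\,m_j+\tfrac G2\,\zeta:s_j\right).$$

By (5.1), $a_j=Q(U,U_j^\dagger)+O(\|U\|^2)$, and therefore

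$$Q(U)\ge-C\Big(\sum_ja_j^2+\|U\|^4\Big).\tag{5.5}$$

Differentiate $a_j$ using (2.1), (2.2) and (5.2), and integrate by parts. With $e_j=e(v_j)$, and with $\mu,r$ evaluated at $\phi_0$,

$$\begin{aligned}\dot a_j={}&\int\left[(2\mu e_j+Gs_j):e-m_j\,v\cdot\nabla\phi_0\right]+\int(m-m_0)\left(\gamma\nabla^2m_j-v_j\cdot\nabla\phi_0\right)\\&+\frac G2\int\zeta:(2e_j-rs_j)+\text{remainder}.\end{aligned}$$

Here (5.1) was used to replace $\sigma-I$ by $\zeta$ in the stress. Since the modes are smooth, the remainder is at most

$$C\int\left[|v|^2+|z|^2+|\psi|\left(|v|+|\nabla v|+|\nabla m|\right)+|\zeta|\left(|v|+|\nabla v|+|\psi|\right)\right].$$

By the mode equations (3.1), the three displayed integrals equal

$$-\alpha_j\rho_0\int v\cdot v_j,\qquad\alpha_j\int(m-m_0)\psi_j,\qquad\alpha_j\frac G2\int\zeta:s_j .$$

Also $m-m_0=L\psi+O(\psi^2+|\psi|^3)$ and $\int\psi_jL\psi=\int\psi m_j$. We conclude that

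$$|\dot a_j-\alpha_ja_j|\le C\left(\|U\|^2+D\right).\tag{5.6}$$

To close these estimates, let

$$B(t)=\sup_{t'\le t}\,e^{-\Lambda t'}\Big(\|U(t')\|^2+\int_0^{t'}D\Big)^{1/2},\qquad R=Be^{\Lambda t},\qquad M^2=\delta^2+RB^2 .$$

All three functions are non-decreasing. Suppose that $R\le1$. Integrating (5.6) over successive unit time intervals, and using $\alpha_j<2\Lambda$, gives

$$|a_j(t)-a_j(0)e^{\alpha_jt}|\le CR^2.$$

Then (5.3) and (5.5) give $\int_0^tD\le CM^2e^{2\Lambda t}$. From (2.2),

$$\|\partial_t\psi\|_{-1}\le\|\phi\|_{L^4}\|v\|_{L^4}+\gamma\|\nabla m\|\le C\sqrt D .$$

The Cauchy–Schwarz inequality on unit intervals yields $\|\psi\|_{-1}\le CMe^{\Lambda t}$, and (5.4) yields the same bound for $\|U\|$. Altogether,

$$B^2\le C\left(\delta^2+RB^2\right).$$

While $R$ is small the last term is absorbed, and $B\le C\delta$. By continuity there is a $\theta_0>0$ such that *every smooth solution obeys*

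$$\|U(t)\|\le C\delta e^{\Lambda t},\qquad|a_j(t)-a_j(0)e^{\alpha_jt}|\le C\delta^2e^{2\Lambda t}\qquad\text{while }\delta e^{\Lambda t}\le\theta_0 .\tag{5.7}$$

The constants do not depend on the solution or on any of its higher derivatives.

Now suppose that the disturbance excites a fastest mode, in the sense that

$$|a_1(0)|\ge c_*\delta\quad\text{for a fixed }c_*>0.\tag{5.8}$$

After reducing $\theta_0$ in terms of $c_*$, (5.7) gives $\|U\|\ge c|a_1|\ge c\delta e^{\Lambda t}$. Beyond a fixed initial time, the first two terms on the right of (5.4) can be absorbed on the left. Since $\|\psi\|_{-1}\le C\|\psi\|$, the phase field itself then satisfies

$$c\,\delta e^{\Lambda t}\le\|\phi-\phi_0\|\le C\delta e^{\Lambda t}.$$

Fix a small threshold $\theta$, independent of $\delta$. Let the onset time $T$ be the first time at which $\|\phi-\phi_0\|=\theta$. *Under (5.8), as $\delta\to0$, a solution that does not first lose smoothness reaches the threshold at*

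$$T=\frac1{\alpha_1}\ln\frac\theta\delta+O(1).\tag{5.9}$$

Condition (5.8) is generic. For example, start from rest with relaxed polymers and with $\psi$ a small multiple of a fixed shape $\psi_{\rm in}$. The condition then reads $\int\psi_{\rm in}m_1\ne0$. This excludes only a hyperplane, because $\int\psi_1m_1=W(\psi_1)<0$.

Apply the same disturbance to the RT equilibrium at two Deborah numbers $De<De'$, with (5.8) holding for both. By (5.9) and Sec. 3,

$$\frac1{1+\eta}<\lim_{\delta\to0}\frac{T(De')}{T(De)}=\frac{\alpha_1(De)}{\alpha_1(De')}<1.\tag{5.10}$$

The more elastic fluid reaches finite amplitude first.

In setting (ii), the proviso on smoothness can be removed. With $s=\sigma-I$, let

$$\mathcal N=\rho_0\|v\|_{H^3}^2+\|\psi\|_{H^4}^2+\tfrac G2\|s\|_{H^3}^2,\qquad\mathcal D=\|v\|_{H^4}^2+\|\psi\|_{H^6}^2+\|s\|_{H^3}^2 .$$

In a periodic box, the standard energy method gives a local smooth solution, which continues while $\mathcal N$ stays bounded. Write the force $-\phi\nabla m$ as $(m-m_0)\nabla\phi$ plus a gradient. Differentiate (2.1) and (2.3) up to three times and (2.2) up to four times, and test with the corresponding derivatives.

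The terms arising from $G\nabla\cdot s$ and $2e$ cancel. Viscosity, diffusion and relaxation supply $c\mathcal D$, up to lower-order terms. For $\mathcal N\le1$, the Sobolev product and commutator inequalities bound the other contributions by constant multiples of:

- $\|v\|_{H^3}\|v\|_{H^4}$, for inertia and variable viscosity;
- $\|v\|_{H^3}\|\psi\|_{H^5}$, for the capillary force and the advection of $\phi$;
- $\|\psi\|_{H^4}\|\psi\|_{H^6}$, for the term in $V'$;
- $\|s\|_{H^2}\|s\|_{H^3}$, for variable relaxation;
- $\|v\|_{H^4}\|s\|_{H^3}^2$, for the transport and stretching of $s$.

The last is at most $C\mathcal N^{1/2}\mathcal D$. By interpolation, the others are at most a small multiple of $\mathcal D$ plus $C\|U\|^2$, since $|s|\le C|z|$ for bounded $\sigma$. Hence $d\mathcal N/dt\le C\|U\|^2$ while $\mathcal N$ is small, and (5.7) gives $\mathcal N\le\mathcal N(0)+C\theta_0^2$. For small $\theta_0$ and $\mathcal N(0)$, the smallness persists by continuity.

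*In setting (ii), smooth data with small $\mathcal N(0)$ thus stay smooth up to the onset time, so (5.9) and (5.10) need no assumption on the lifespan.*

## 6. Conclusions and perspectives

The speed-up predicted by BMMV is an exact property of the viscoelastic phase-field equations in a closed container. The free energy alone fixes the number of unstable modes. For the RT equilibrium, elasticity strictly raises each of their rates, by a factor less than $1+\eta$, and it shortens the nonlinear onset time accordingly. For a sharp interface, the potential flow rate exceeds the exact one by less than the optimal factor $\sqrt{3/2}$, and a single wavenumber grows fastest.

Some questions remain. With no-slip walls we have not excluded a loss of smoothness before onset, although (5.7) holds up to any such time. The shift of $k_*$ was proved only for equal concentrations and relaxation times. Finally, our estimates stop at a small fixed amplitude. Beyond it the polymers become strongly stretched, and the effect of elasticity on the turbulent mixing layer will need other methods.
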